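\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\S}{\mathbf{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}

\title{The sorting power of stacks with reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many passes are needed to sort a typical permutation by an arbitrary composition of the stack sorting operator $\S$ and the reversal $\R$. To sort almost all permutations of size $n$, it is necessary and sufficient to make $(1/2+o(1))n$ passes. This is half of what $\S$ alone requires, and a single reversal achieves it. No composition with $o(n)$ passes sorts a positive proportion of permutations. When any fixed composition other than a power of $\S$ is iterated, the number of passes divided by $n$ has an absolutely continuous limit law, and we find the maximum of its support. It follows that revstack sort is asymptotically faster than stack sort on average, and that Steingr\'imsson's inequality between the two holds for all $t\ge n/2$ once $n$ is large. The proofs rest on an exact description of the permutations sorted by any such composition.
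\end{abstract}

\section{Introduction}

The theory of permutation patterns grew in part out of Knuth's analysis of sorting with a stack~\cite{Knuth}. One pass through the stack acts on sequences of distinct values as the operator $\S$ that fixes the empty sequence and satisfies $\S(\alpha n\beta)=\S(\alpha)\S(\beta)n$, where $n$ stands for the largest value. It sorts exactly the permutations avoiding $231$. West~\cite{West} began the study of the iterates of $\S$. Zeilberger~\cite{Zeilberger} counted the permutations sorted by $\S^2$, and Defant~\cite{Defant3} found a polynomial time recurrence for those sorted by $\S^3$. Nothing comparable is known for more passes.

More is known about the average number of passes that $\S$ needs on permutations of size $n$. West proved a linear lower bound, and Defant~\cite{DefantAvg} placed the average asymptotically between $0.624n$ and $0.873n$. Zhang~\cite{ZhangAvg} recently proved West's conjecture that the average divided by $n$ converges, and showed that the limit exceeds $0.724$.

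Albert and Bouvel~\cite{AB} allowed the reversal $\R$ to be applied between passes. Settling a conjecture that arose from work of Bouvel and Guibert~\cite{BG}, they proved that $\S\circ\A$ and $\S\circ\R\circ\A$ sort equally many permutations of each size, for every composition $\A$ of $\S$ and $\R$. So a reversal just before the last pass does not change the sorting power. Earlier reversals do. Steingr\'imsson conjectured that $t$ iterations of \emph{revstack sort} $\S\circ\R$ sort at least as many permutations of size $n$ as $\S^t$. Dukes~\cite{Dukes} proved this for $t\le2$ and $t\ge n-3$, and Defant~\cite{DefantAvg} raised the question of the average behaviour of revstack sort.

This article determines how much can be gained from reversals. By an \emph{operator} we mean a composition of $\S$ and $\R$ in which $\S$ is applied last. (Following $\S$ by a final reversal sorts nothing of size at least $2$.) Each factor $\S$ is a \emph{pass}. A pass is \emph{forward} if an even number of reversals are performed before it, and \emph{backward} otherwise. We write $a$ and $b$ for the numbers of forward and backward passes of $\A$, and $t=a+b$. The proportion of permutations of size $n$ sorted by $\A$ is denoted $w_n(\A)$.

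\begin{theorem}\label{THM:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $w_n(\A_n)\to1$, then $\A_n$ has $t\ge(1/2-o(1))n$ passes. If moreover $t=(1/2+o(1))n$, then $a-b=o(n)$. Conversely, every operator with $a,b\ge n/4+\sqrt{n\log n}$ has $w_n\ge1-n^{-1+o(1)}$. In particular this holds for $\S^k\circ\R\circ\S^k$ with $k=\lceil n/4+\sqrt{n\log n}\,\rceil$.
\item[(b)] For every $\eta>0$ there is $c>0$ such that $w_n(\A)\le\eta$ for every $n$ and every operator $\A$ with at most $cn$ passes.
\item[(c)] Let $\B$ be an operator that is not a power of $\S$, and let $p$ be the proportion of forward passes in $\B^2$. Iterate $\B$ on a uniformly random permutation of size $n$ until it is sorted. The number of passes made, divided by $n$, converges in distribution and with all moments. The limit law is absolutely continuous, and the maximum of its support is
\[
\frac1{(\sqrt p+\sqrt{1-p}\,)^2}.
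\]
\end{enumerate}
\end{theorem}

The lower bounds in (a) and (b) hold for all arrangements of the reversals, however irregular, and the arrangement may depend on $n$. By contrast with (a), $\S$ alone needs $(1-o(1))n$ passes to sort almost all permutations (Corollary~\ref{COR:revstack}). Our results are asymptotic. We do not enumerate the sorted permutations exactly, and we have no closed formula for the laws in~(c).

Section~\ref{SEC:heights} describes the permutations sorted by any operator in terms of a system of particles. We build a permutation by inserting smaller and smaller entries, and follow a small entry through the passes. This point of view was used for powers of $\S$ by Defant~\cite{DefantAvg} and by Zhang~\cite{ZhangEnum,ZhangAvg}, whose diagrams record when entries overtake a final entry $0$. For revstack sort, the criterion behind our upper bound is essentially Dukes's theorem that permutations without long zigzag patterns are sorted~\cite{Dukes}. Parts (a), (b) and (c) are proved in Sections~\ref{SEC:half}, \ref{SEC:linear} and~\ref{SEC:law}. The standard facts about martingales that we use may be found in~\cite{Williams}.

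\section{The permutations sorted by an operator}\label{SEC:heights}

\subsection{Slots and heights}

Put $\S_+=\S$ and $\S_-=\R\circ\S\circ\R$, so that $\S_-(\alpha n\beta)=n\,\S_-(\alpha)\S_-(\beta)$. Given an operator $\A$, let $\eps_i$ be $+$ or $-$ according as its $i$th pass is forward or backward. Extend this to an infinite sequence of signs in any way, and write
\[
\pi^{(m)}=\S_{\eps_m}\circ\dots\circ\S_{\eps_1}(\pi).
\]
Moving the reversals to the end shows that $\A(\pi)$ is $\pi^{(t)}$ if $\eps_t=+$, and its reverse if $\eps_t=-$. An image of $\S_+$ ends with its maximum, and an image of $\S_-$ begins with it. Hence $\A$ sorts $\pi$ if and only if $\pi^{(t)}$ is monotone.

A sequence of length $k$ has $k+1$ \emph{slots}, one at each end and one between each pair of adjacent entries. We order them from left to right.

\begin{observation}\label{OBS:slots}
For each sequence $\sigma$ and each sign, there is a weakly increasing map $f$ from the slots of $\sigma$ to those of $\S_\pm(\sigma)$ with the following property. Insert into each slot $j$ of $\sigma$ a possibly empty word $v_j$, all of whose values are smaller than those of $\sigma$. The image of the result under $\S_\pm$ is obtained from $\S_\pm(\sigma)$ by inserting $\S_\pm(v_j)$ into slot $f(j)$, keeping these words in their original order.
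\end{observation}

\begin{proof}
This is clear if $\sigma$ is empty. Otherwise the slots of $\sigma=\alpha n\beta$ are those of $\alpha$ followed by those of $\beta$, and the claim follows by induction from the recursions for $\S_+$ and $\S_-$.
\end{proof}

Composing these maps, we may follow each slot of $\pi$ to a slot of $\pi^{(m)}$. Two slots are \emph{merged after $m$ passes} if they then have the same image.

\begin{definition}
The \emph{height} of an entry of $\pi$ is the least $m$ such that the two slots next to it are merged after $m$ passes.
\end{definition}

By monotonicity, two slots are merged after $m$ passes exactly when all entries between them have height at most $m$. The next proposition computes the heights, and shows in particular that they are finite.

\begin{proposition}\label{PROP:rule}
Let $\pi'$ be obtained from $\pi$ by inserting a new minimum $y$. Then $y$ has height $1$ in $\pi'$. An entry $z$ of height $h$ in $\pi$ has height $h+1$ in $\pi'$ if both of the following hold, and height $h$ otherwise:
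\begin{itemize}
\item all entries between $y$ and $z$ have height less than $h$ in $\pi$;
\item $y$ is to the left of $z$ and $\eps_h=+$, or $y$ is to the right of $z$ and $\eps_h=-$.
\end{itemize}
\end{proposition}

\begin{proof}
To follow a slot $u$ of $\pi'$, place in it a \emph{probe}, that is, an entry smaller than $y$. The slot of $\pi'^{(m)}$ occupied by the probe is determined by the slot of $\pi^{(m)}$ that contains it, together with its side of $y$.

Let $k(u)$ be the largest height in $\pi$ of an entry between $u$ and $y$, or $0$ if there is none. Apply Observation~\ref{OBS:slots} to $\pi$, with $y$ and the probe as the inserted entries. For $m\le k(u)$, they enter the $m$th pass in different slots, so the probe stays on its original side of $y$. For $m>k(u)$, they enter it as one word of length $2$. After that pass the probe is therefore immediately to the left of $y$ if $\eps_m=+$, and immediately to its right if $\eps_m=-$. In particular $y$ has height $1$.

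Let $u$ and $v$ be the slots next to $z$, with $u$ the nearer to $y$, so that $k(v)=\max(k(u),h)$. They are not merged after fewer than $h$ passes. After $m\ge h$ passes they are merged if and only if their probes are on the same side of $y$. If $k(u)\ge h$, then $k(u)=k(v)$ and this is always so. If $k(u)<h$, then after $h$ passes the probe of $v$ is on the original side of $z$, and that of $u$ is on the side prescribed by $\eps_h$. These sides differ exactly under the second condition of the statement. After $h+1$ passes they agree.
\end{proof}

Let $y_1>y_2>\dots>y_n$ be the entries of $\pi$, and let $\pi_s$ be the subsequence formed by $y_1,\dots,y_s$.

\begin{proposition}\label{PROP:sorted}
An operator with $t$ passes sorts $\pi$ if and only if, for every $s<n$, all entries of $\pi_s$ lying strictly between the positions of $y_s$ and $y_{s+1}$ have height at most $t$ in $\pi_s$.
\end{proposition}

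\begin{proof}
By symmetry assume $\eps_t=+$. Deleting $y_{s+1}$ from $\pi_{s+1}^{(t)}$ gives $\pi_s^{(t)}$. So $\pi_{s+1}^{(t)}$ is increasing if and only if $\pi_s^{(t)}$ is increasing and $y_{s+1}$ ends immediately to the left of $y_s$. A probe placed next to $y_s$ in $\pi_s$ ends there. The last condition thus says that the slot receiving $y_{s+1}$ is merged after $t$ passes with the slots next to $y_s$. Induction on $s$ completes the proof.
\end{proof}

\begin{example}
Take $\pi=3241$ and $\eps_1=+$. The heights in $\pi_2=34$ are $1,2$. Those in $\pi_3=324$ are $1,1,3$ if $\eps_2=+$, and $1,1,2$ if $\eps_2=-$. Since $4$ separates $2$ from $1$, the permutation is sorted by $\S\circ\R\circ\S$ but not by $\S\circ\S$.
\end{example}

\subsection{A system of particles}

Let $X_1,X_2,\dots$ be independent uniform points of $(0,1)$. Giving $X_s$ the value $n+1-s$ for $s\le n$, and reading from left to right, yields a uniformly random permutation of size $n$. We call the points already inserted \emph{particles}, and identify them with their positions.

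Call a height $i$ \emph{forward} or \emph{backward} according as $\eps_i$ is $+$ or $-$. A particle of forward height $i$ has a \emph{gap}, which is the interval on its left reaching to the nearest particle of height at least $i$, or to $0$ if there is none. At a backward height, the gap is defined likewise on the right. Propositions~\ref{PROP:rule} and~\ref{PROP:sorted} now read as follows.
\begin{quote}
At time $s$, every particle whose gap contains $X_s$ is \emph{promoted}: its height increases by $1$. The point $X_s$ then becomes a particle of height $1$. The permutation is unsorted after $t$ passes if and only if, at some time $s<n$, a particle of height greater than $t$ lies strictly between $X_s$ and $X_{s+1}$.
\end{quote}

We write $h_z$ for the height of a particle $z$. For an interval $U$, let $h_U$ be the largest height of a particle in $U$, with $h_U=1$ if there is none. Let $H_s$ be the largest height at time $s$. Finally, $a(h)$ and $b(h)$ denote the numbers of forward and backward heights less than $h$. Every statement below has a mirror image, obtained by reflecting $(0,1)$ and changing all signs, which we use freely.

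\begin{observation}\label{OBS:rules}
\leavevmode
\begin{enumerate}
\item[(i)] In one step, at most one particle is promoted from any given height.
\item[(ii)] Let $U$ be an interval to the left of a particle $z$, with $h_U\le h_z$. If $h_U$ is forward, it can increase only when the new point falls to the left of the right end of $U$. If it is backward, it can increase only when the point falls between the left end of $U$ and $z$.
\item[(iii)] Suppose that $h_z$ is forward, that $y<z$, and that all particles in $[y,z)$ are lower than $z$. Then a step that promotes $y$ also promotes $z$.
\item[(iv)] Let $z=X_1$ and $I=(z-d,z)\subseteq(0,1)$. Until some particle of $I$ first becomes higher than $z$, all particles of $I$ are lower than $z$ whenever $h_z$ is forward. In particular, that first overtaking can only happen while $h_z$ is backward.
\end{enumerate}
\end{observation}

\begin{proof}
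Particles of equal height have disjoint gaps, which gives (i), and (ii) is immediate from the definition of gaps. In (iii), the gap of $y$ is contained in that of $z$, on whichever side of $y$ it lies. For (iv), all particles of $I$ are lower than $z$ at time $1$, and also just after each promotion of $z$, by (i). While $z$ stays at a forward height, no point falls in $I$, and by (iii) no particle of $I$ is promoted.
\end{proof}

\section{Sorting almost all permutations}\label{SEC:half}

\subsection{Preparation}

The upper bound only uses the sides on which the points fall.

\begin{proposition}\label{PROP:upper}
Let $N=(\sqrt a+\sqrt b\,)^2$. For $n\le N$,
\[
1-w_n(\A)\le n\exp\left(-\frac{(N-n)^2}{8N}\right).
\]
\end{proposition}

\begin{proof}
Condition on the position $x$ of a given particle. To exceed height $t$, it must see later points fall on the sides prescribed by $\eps_1,\dots,\eps_t$, in this order. The time needed for such points to appear is a sum of independent geometric variables, $a$ of parameter $x$ and $b$ of parameter $1-x$. A geometric variable $G$ of parameter $q$ satisfies, for $\lambda\ge0$,
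\[
\mathbb E\,e^{-\lambda G}=\frac q{q+e^\lambda-1}\le\frac q{q+\lambda}\le e^{-\lambda/(q+\lambda)}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac a{x+\lambda}+\frac b{1-x+\lambda}\ge\frac N{1+2\lambda}\ge(1-2\lambda)N.
\]
So the sum is at most $n$ with probability at most $\exp(-\lambda(N-n)+2\lambda^2N)$. Take $\lambda=(N-n)/(4N)$ and add over the $n$ particles.
\end{proof}

For lower bounds we must control the obstruction of a particle by higher ones. We will use the following standard estimate.

\begin{observation}\label{OBS:drift}
Let $(Y_s)$ be an adapted process whose increments are bounded in absolute value by $C$, and let $0<\mu\le C$. Suppose that at each step, given the past, the increment is either certainly nonnegative or has mean at least $\mu$. Then the probability that $Y$ ever falls $K$ or more below its initial value is at most $e^{-\mu K/C^2}$.
\end{observation}

\begin{proof}
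Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, the process $e^{-\mu Y_s/C^2}$ is a supermartingale. Apply the maximal inequality.
\end{proof}

\subsection{The main argument}

\begin{proposition}\label{PROP:lower}
For every $0<\delta\le1/200$ there are $c>0$ and $n_0$ such that $w_n(\A)\le1-c$ whenever $n\ge n_0$ and
\[
2\bigl(t-\delta|a-b|\bigr)\le(1-140\delta^2)n.
\]
\end{proposition}

\begin{proof}
By symmetry assume $a\ge b$. Put $z=X_1$ and $\beta=3\delta$, and let $M\ge10$ be an integer to be chosen in terms of $\delta$. Let $E$ be the event that $\frac12+\frac\delta2\le z\le\frac12+\delta$ and that, at time $M$, the particle $z$ has height $M$ while all others have height $1$.

This event is possible for any signs. If $\eps_1=+$, drop each point immediately to the left of $z$ when $h_z$ is forward, and to the right of all particles when $h_z$ is backward. The case $\eps_1=-$ is the mirror image. Only finitely many signs are involved, so $\Pr(E)\ge c_1(\delta,M)>0$.

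Condition on the first $M$ points, assuming that $E$ holds. Let $T$ be the first time after $M$ at which another particle of $[\beta,1-\beta]$ is at least as high as $z$. Before $T$, the gap of $z$ has length at least $\frac12-4\delta$. We introduce five processes, all started at time $M$ and frozen at time $T$.

\smallskip
\emph{Particles near $z$.} Let $U=(\frac14,z)$, put $\Phi(h)=2a(h)+3b(h)$, and consider $\Phi(h_z)-\Phi(h_U)$. If $h_z$ and $h_U$ are both forward, its increment is nonnegative by Observation~\ref{OBS:rules}(iii). Otherwise we use Observation~\ref{OBS:rules}(ii). If $h_z$ is forward and $h_U$ is backward, the mean increment is at least
\[
2(\tfrac12-4\delta)-3(\tfrac14+\delta)\ge\tfrac18.
\]
If $h_z$ is backward, it is at least $3(\frac12-4\delta)-2(\frac12+\delta)\ge\frac18$. For the interval $(z,\frac34)$ we use the same process with the weights $2$ and $3$ exchanged.

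\smallskip
\emph{Particles far from $z$.} For $U=[\beta,\frac14]$ and for $U=[\frac34,1-\beta]$, the height $h_U$ increases with probability at most $\frac12-2\delta$. Hence $(\frac12-\frac32\delta)s-h_U$, where $s$ is the time, has mean increments at least $\delta/2$.

\smallskip
\emph{The speed of $z$.} Particles of $(0,\beta)$ and $(1-\beta,1)$ may overtake $z$. Say that $z$ is \emph{obstructed} when its gap ends at one of them. Let $Q_s$ be the number of promotions of $z$ made while obstructed, and let $P_s$ be the number of points in these two intervals, both up to time $s$.

We claim that $Q_s\le P_s$. If $z$ is obstructed at a forward height $i$, some particle of $(0,\beta)$ has been promoted from every forward height less than $i$, each time by a point of $(0,\beta)$. Counting that particle too, the interval contains at least as many points as there are forward heights up to $i$. The same holds on the right, and the claim follows.

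Put $\Psi(h)=a(h)/z+b(h)/(1-z)$. When $z$ is unobstructed, $\Psi(h_z)$ has mean increment $1$. When it is obstructed, $\Psi(h_z)+7\beta Q_s$ has mean increment at least $(u-\beta)(1/u+7\beta)\ge1$, where $u$ is $z$ or $1-z$. Since $P_s$ has mean increment $2\beta$, the process
\[
\Psi(h_z)+7\beta(Q_s-P_s)-(1-15\beta^2)s
\]
has mean increments at least $\beta^2$.

\smallskip
Each of the five processes has increments bounded by an absolute constant, and starts from a value at least $M/3$. By Observation~\ref{OBS:drift}, we can choose $M$ so that they all remain positive with probability at least $1/2$. On this event, for $M\le s\le T$,
\begin{equation}\label{EQ:speed}
\Psi(h_z)>(1-135\delta^2)s,
\end{equation}
and so $h_z>(\frac12-\delta)(1-135\delta^2)s\ge(\frac12-\frac32\delta)s$. Thus $z$ is higher than all near and far particles up to and including time $T$. This forces $T=\infty$, and \eqref{EQ:speed} holds for all $s\ge M$.

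Writing $z=\frac12+u$ with $\delta/2\le u\le\delta$, we have
\[
\Psi(t+1)=\frac{2t-4u(a-b)}{1-4u^2}\le\frac{(1-140\delta^2)n}{1-4\delta^2}\le(1-135\delta^2)(n-2)
\]
for $n$ large in terms of $\delta$. Therefore, with probability at least $c_1/2$, the event $E$ holds and $h_z>t$ at time $n-2$. Given this, $X_{n-1}$ and $X_n$ fall on opposite sides of $z$ with probability $2z(1-z)>2/5$, and the permutation is then unsorted. We may take $c=c_1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}(a)]
Suppose that $w_n(\A_n)\to1$. For each fixed small $\delta$, Proposition~\ref{PROP:lower} gives $2(t-\delta|a-b|)>(1-140\delta^2)n$ for all large $n$. Letting $\delta$ tend to $0$ gives $\liminf t/n\ge1/2$. If $t/n\to1/2$, the same inequality gives $\limsup|a-b|/n\le70\delta$ for every such $\delta$. The converse follows from Proposition~\ref{PROP:upper}, since $N\ge n+4\sqrt{n\log n}$ and the bound there decreases with $N$.
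\end{proof}

\section{Sorting a positive proportion of permutations}\label{SEC:linear}

The preceding argument starts from an event of small probability. We now show that, whatever the signs, the first particle almost surely keeps a neighbourhood in which it is never overtaken.

\subsection{Preparation}

Condition on $z=X_1$, and suppose that $\rho_0\le z\le1-\rho_0$. A \emph{schedule} is a pair of weakly decreasing sequences $(\ell_i)$ and $(r_i)$ in $(0,\rho_0]$. It \emph{breaks} at the first time when, with $i=h_z$, some particle of $(z-\ell_i,z+r_i)$ is higher than $z$. We say that it breaks \emph{at height $i$}, and \emph{through} that particle, which has just been promoted from height $i$.

By Observation~\ref{OBS:rules}(iv), until the break the gap of $z$ has length at least $\ell_i$ at a forward height $i$, and at least $r_i$ at a backward height $i$. A break from the left happens at a backward height, and a break from the right at a forward height.

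\begin{proposition}\label{PROP:race}
Let $0<\lambda<d$ and $m\le\infty$. Suppose that $\ell_i\ge d$ and $r_i>\lambda$ for all $i\le m$. Let $\mathcal M$ be a set of backward heights not exceeding $m$. The probability that the schedule breaks at a height in $\mathcal M$, through a particle of $U=(z-d,z-\lambda]$, is at most
\[
\sup_{M\in\mathcal M}\ \prod_{i<M,\ \eps_i=-}\left[\Bigl(1-\frac\lambda{r_i}\Bigr)\Bigl(1+\frac\lambda d\Bigr)\right]^{-1}.
\]
\end{proposition}

\begin{proof}
Stop the process when the schedule breaks or $h_z$ exceeds $m$. Let $\gamma_i>\lambda$ be the length of the gap of $z$ at the step that promotes it from height $i$. Define
\[
Z=\prod_{i<h_z}\Bigl(1-\frac\lambda{\gamma_i}\Bigr)\prod_{i<h_U}c_i,
\qquad
c_i=\begin{cases}\gamma_i/(\gamma_i-\lambda)&\text{if }\eps_i=+,\\ 1+\lambda/d&\text{if }\eps_i=-.\end{cases}
\]
One step multiplies $Z$ by $(1-A)(1+B)\le1-A+B$, where $A\ge0$ accounts for a promotion of $z$ and $B\ge0$ for an increase of $h_U$. If the current gap of $z$ has length $\gamma$, then $A=\lambda/\gamma$ with probability $\gamma$. So $A$ has conditional mean $\lambda$.

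We claim that $B$ has conditional mean at most $\lambda$. If $h_U$ is backward, it increases with probability at most $d$, as required. Suppose that $h_U=i$ is forward and that $U$ contains a particle. Then $i<h_z$ by Observation~\ref{OBS:rules}(iv), so $\gamma_i$ is already known. The point $z-\gamma_i$ lies to the left of $U$, and is either $0$ or a particle whose height is still at least $i$. Hence $h_U$ can increase only if the new point falls in $(z-\gamma_i,z-\lambda)$. This has probability $\gamma_i-\lambda$, and $c_i-1=\lambda/(\gamma_i-\lambda)$, which proves the claim.

Thus $Z$ is a nonnegative supermartingale starting from $1$. At a break through $U$ at height $M$, we have $h_z=M$ and $h_U=M+1$. The factors of forward heights cancel, and $Z$ is at least the product of $(1-\lambda/r_i)(1+\lambda/d)$ over the backward heights $i<M$. The maximal inequality gives the result.
\end{proof}

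\begin{corollary}\label{COR:near}
Let $\theta\le1/10$. Suppose that $\ell_i\ge d$ and $r_i\ge d/\theta$ for all $i\le m$. The probability that the schedule breaks at a height at most $m$, through a particle of $(z-d,z)$, is at most $18\sqrt\theta$.
\end{corollary}

\begin{proof}
For $j\ge0$, put $d_j=2^{-j}d$, $\theta_j=2^{-j}\theta$, $n_j=\lceil\theta_j^{-1/2}\rceil$ and $U_j=(z-d_j,z-d_j/2]$. While $z$ is at a given backward height, each step promotes it with probability at least $d/\theta$, and produces a break through $U_j$ with probability at most $d_j$. So such a break happens at this height with probability at most $\theta_j$. The first $n_j$ backward heights therefore contribute at most $2\sqrt{\theta_j}$.

For the remaining heights, apply Proposition~\ref{PROP:race} to $U_j$. Each bracket is at least $\frac32(1-\theta_j/2)\ge\frac43$, so these heights contribute at most $(3/4)^{n_j}\le3/n_j\le3\sqrt{\theta_j}$. Finally, $\sum_j5\sqrt{\theta_j}\le18\sqrt\theta$.
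\end{proof}

\subsection{The main argument}

\begin{proposition}\label{PROP:territory}
For every $\eta>0$ there is $\rho>0$ such that, for every sequence of signs, with probability at least $1-\eta$ the point $X_1$ lies in $[\rho,1-\rho]$ and its gap has length at least $\rho$ at all times.
\end{proposition}

\begin{proof}
We may assume $\eta<1$. Take $\rho_0=\eta/4$, so that $z=X_1$ lies in $[\rho_0,1-\rho_0]$ with probability $1-\eta/2$. We construct a schedule that is bounded below by some $\rho$ and breaks with probability at most $\eta/2$. It depends on parameters $\kappa\le1/200$, $\theta\le1/10$ and a positive integer $K$.

Let $m_k$ be the least $m$ such that each sign occurs at least $8^kK$ times among $\eps_1,\dots,\eps_m$, with $m_k=\infty$ if there is none. \emph{Stage $0$} consists of the heights $i\le m_0$. For $k\ge1$, \emph{stage $k$} consists of those with $m_{k-1}<i\le m_k$. Some sign occurs at most $8^kK$ times among the heights up to $m_k$. Choose such a sign and call it \emph{rare at stage $k$}.

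\smallskip
\emph{Stage $0$.} This stage has at most $2K+1$ maximal runs of equal signs. If the $u$th run is backward, put $\ell_i=\theta^u\rho_0$ and $r_i=\theta^{u-1}\rho_0$ throughout it. If it is forward, exchange these values. Both sequences are weakly decreasing. By Corollary~\ref{COR:near} and its mirror image, each run has probability at most $18\sqrt\theta$ of containing the break. Set $\rho=\frac12\theta^{2K+1}\rho_0$.

\smallskip
\emph{Stage $k\ge1$.} Write $\lambda=2^{-k}\kappa\rho$. If the rare sign is $-$, put $\ell_i=\rho+110\lambda$ and $r_i=\rho+108\lambda$ throughout the stage. Otherwise exchange these values. All values used in earlier stages are at least $\rho+216\lambda$, and this number is at most $2\rho$. In particular we have defined a schedule, and it is bounded below by $\rho$.

Suppose that stage $k$ is nonempty, and consider a break from the left during it. By Corollary~\ref{COR:near}, a break through $(z-\lambda,z)$ has probability at most $18\sqrt{2^{-k}\kappa}$. For the other particles, apply Proposition~\ref{PROP:race} with $d$ equal to the value of $\ell_i$ in this stage. Put $v=\lambda^2/\rho^2$. The bracket at height $i$ is
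\[
1+\frac{\lambda(r_i-d-\lambda)}{r_id},
\]
which increases with $r_i$. We bound it as follows.
\begin{itemize}
\item Earlier stages contain at least $8^{k-1}K$ backward heights. For these, $r_i\ge\rho+216\lambda\ge d+106\lambda$, and the bracket is at least $1+105v/4\ge1+26v$.
\item If the rare sign is $+$, then $r_i=d+2\lambda$ in stage $k$, and the bracket is at least $1$.
\item If the rare sign is $-$, then stage $k$ has at most $8^kK$ backward heights. For these, $r_i=d-2\lambda\ge\rho$, and the bracket is at least $1-3v$.
\end{itemize}
Since $v\le1/624$, we have
\[
(1+26v)(1-3v)^8\ge(1+26v)(1-24v)\ge1+v\ge e^{v/2}.
\]
The probability in Proposition~\ref{PROP:race} is therefore at most $\exp(-8^{k-1}Kv/2)=\exp(-2^k\kappa^2K/16)$. The same bounds hold on the right.

\smallskip
Altogether, the schedule breaks with probability at most
\[
18(2K+1)\sqrt\theta+2\sum_{k\ge1}\Bigl(18\sqrt{2^{-k}\kappa}+e^{-2^k\kappa^2K/16}\Bigr).
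\]
This is at most $\eta/2$ if we choose $\kappa$ small, then $K$ large, then $\theta$ small. None of these choices depends on the signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}(b)]
Take $\rho$ from Proposition~\ref{PROP:territory}, applied with $\eta/2$. At each step, consider the interval of length $\rho$ adjacent to $X_1$ on the side of its gap. Given $X_1\in[\rho,1-\rho]$, the events that the successive points fall in this interval are independent, each of probability $\rho$. On the event of the proposition, each of them promotes $X_1$.

Hence, except with probability $\eta/2+o(1)$, the height of $X_1$ at time $\lfloor n/2\rfloor$ exceeds $\rho n/4$, and two consecutive points among $X_{\lfloor n/2\rfloor},\dots,X_n$ lie on opposite sides of $X_1$. The error term depends only on $\rho$ and $n$. So there is $n_0$ such that $w_n(\A)\le\eta$ whenever $n\ge n_0$ and $t\le\rho n/4$. As $t\ge1$, we may take $c=\min(\rho/4,1/n_0)$.
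\end{proof}

The same comparison and the strong law of large numbers give the following.

\begin{corollary}\label{COR:positive}
For every sequence of signs, $\liminf H_s/s>0$ almost surely.
\end{corollary}

\section{Iterating a fixed operator}\label{SEC:law}

Let $\B$ and $p$ be as in Theorem~\ref{THM:main}(c). The powers of $\B$ define a periodic sequence of signs, whose period $q$ we take to be the number of passes of $\B^2$. Since $\B$ is not a power of $\S$, both signs occur, so $0<p<1$. Define
\[
g(x)=\frac px+\frac{1-p}{1-x},\qquad g_{\min}=\min_{0<x<1} g(x)=(\sqrt p+\sqrt{1-p}\,)^2.
\]
A \emph{top particle} is one of maximal height. If there is only one, it is the \emph{leader}. The gap of a leader at $x$ is the whole of $(0,x)$ or of $(x,1)$, so $g(x)$ is its mean time per promotion over one period. We show that eventually the leader never changes.

\subsection{Preparation}

\begin{proposition}\label{PROP:sticky}
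For every $\Gamma\ge g_{\min}$ there are $\eta,c\in(0,1)$ with the following property. Start from any finite configuration having a leader $x$ with $g(x)\le\Gamma$. With probability at least $c$, either $x$ remains the leader forever, or at some time there is a top particle $y$ with $g(y)<g(x)-2\eta$.
\end{proposition}

\begin{proof}
All constants depend only on $\Gamma$ and the signs. Put $p_*=\min(p,1-p)$, $\xi=p_*/\Gamma$ and $\eta=p_*\xi/8$. Then $\xi\le x\le1-\xi$. For a small constant $\delta\le\xi/2$, divide each side of $x$ into at least two intervals, called \emph{cells}, of lengths between $\delta/2$ and $\delta$. For a cell $U$ on the left, with endpoints $u<u'$, set
\[
g_U=\frac p{u'}+\frac{1-p}{x-u}.
\]
Use the mirror definition on the right. Call $U$ \emph{safe} if $g_U\ge g(x)+\eta$.

Let $y$ lie in a cell on the left that is not safe. Then $u'\ge p/(\Gamma+1)$, so $p/y\le p/u'+\eta$ if $\delta$ is small enough. Also
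\[
\frac{1-p}{x-u}-\frac{1-p}{1-y}\ge p_*\bigl((1-y)-(x-u)\bigr)\ge p_*(\xi-\delta)\ge4\eta.
\]
Hence $g(y)\le g_U-3\eta<g(x)-2\eta$, and the same holds on the right. Let $T$ be the first time at which another particle is as high as $x$. It suffices to show that, with probability bounded below, $h_U<h_x$ for all safe cells $U$ up to and including time $T$.

We first give $x$ a lead. Require the next $K$ points to fall in the cell adjacent to $x$ on the side of its current gap. Require the following $K$ points to fall in the outermost cell on the side of its current gap. This has probability at least $(\delta/2)^{2K}$. Each of these steps promotes $x$, so no difference $h_x-h_U$ decreases.

We use Observation~\ref{OBS:rules}(ii) for the cells on the left. During the first $K$ steps, a cell not adjacent to $x$ cannot pass a forward height. During the last $K$ steps, the adjacent cell cannot pass a backward height. Each cell thus has a stretch of $K$ steps in which it gains less than $q$, and likewise on the right. After the $2K$ steps, $h_x-h_U\ge K-q$ for every cell.

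From then until $T$, the quantity $a(h_x)/x+b(h_x)/(1-x)$ has mean increment $1$. For a cell on the left, $a(h_U)/u'+b(h_U)/(x-u)$ has mean increment at most $1$, and similarly on the right. The increments and the number of cells are bounded. By periodicity, these quantities differ by bounded amounts from $g(x)h_x$ and $g_Uh_U$ respectively.

Put $\sigma=\eta/(2\Gamma+\eta)$. By Observation~\ref{OBS:drift}, there is a constant $L$, independent of $K$, such that the following holds with probability at least $1/2$. For every $r$, as long as we do not go beyond time $T$, in $r$ further steps
\[
h_x\text{ gains at least }\frac{(1-\sigma)r}{g(x)}-L,
\qquad
\text{each }h_U\text{ gains at most }\frac{(1+\sigma)r}{g_U}+L.
\]
For a safe cell, $(1+\sigma)/g_U\le(1-\sigma)/g(x)$. Choosing $K>2L+q$ completes the proof.
\end{proof}

\subsection{The main argument}

\begin{proposition}\label{PROP:leader}
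Almost surely, some particle is the leader at all sufficiently large times.
\end{proposition}

\begin{proof}
Say that the system \emph{settles} if this happens. Let $G_s$ be the least value of $g$ at a top particle at time $s$, and let $G_*=\liminf G_s$. A top particle has at least $a(H_s)$ points on its left and $b(H_s)$ on its right. By Corollary~\ref{COR:positive} and the Glivenko--Cantelli theorem, the top particles almost surely stay away from $0$ and $1$. So $G_*<\infty$.

Fix an integer $\Gamma\ge g_{\min}$, and take $\eta$ and $c$ from Proposition~\ref{PROP:sticky}, applied with $\Gamma+1$. Suppose that $G_s=g(y)<\Gamma$, where $y$ is a top particle. For a small constant $\delta'>0$, let the next point fall within distance $\delta'$ of $y$, on the side of its gap. This promotes a top particle within distance $\delta'$ of $y$, which becomes the leader. If $\delta'$ is small enough, its value of $g$ is at most $G_s+\eta$. Thus, with conditional probability at least $\delta'c$, either the system settles or some later $G_{s'}$ is less than $G_s-\eta$.

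For a rational $r\le\Gamma$ and an integer $s_0$, let $E_{r,s_0}$ be the event that the system settles or that $G_s<r-\eta$ for some $s\ge s_0$. Its conditional probability given the first $s$ points is at least $\delta'c$ whenever $s\ge s_0$ and $G_s<r$. By L\'evy's zero--one law, these conditional probabilities converge almost surely to the indicator of $E_{r,s_0}$. Hence, almost surely and for all $r$ and $s_0$, the event $E_{r,s_0}$ holds if $G_s<r$ infinitely often.

If $G_*<\Gamma$, choose a rational $r\le\Gamma$ with $r-\eta<G_*<r$, and choose $s_0$ such that $G_s\ge r-\eta$ for all $s\ge s_0$. Then $E_{r,s_0}$ holds, and it can do so only because the system settles. As $\Gamma$ was arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}(c)]
Let $X_I$ be the eventual leader. Consider a particle $X_i$ which, from a given time and height onwards, is promoted by every point falling on the appropriate side. Then
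\[
\frac{a(h_{X_i})}{X_i}+\frac{b(h_{X_i})}{1-X_i}-s
\]
is, given $X_i$, a martingale with bounded increments. So the height divided by $s$ tends to $1/g(X_i)$ almost surely. There are only countably many choices of particle, starting time and height. Hence $H_s/s\to1/g(X_I)$ almost surely.

Let $D_n\le n$ be the least $t\ge1$ for which $\pi^{(t)}$ is monotone, where $\pi$ is the permutation defined by $X_1,\dots,X_n$. Let $s(n)$ be the last $s<n$ such that $X_s$ and $X_{s+1}$ lie on opposite sides of $X_I$. The strong law of large numbers, applied to the two sides of each $X_i$, gives $s(n)/n\to1$. By Proposition~\ref{PROP:sorted}, $H_{s(n)}\le D_n\le H_n$ for all large $n$. Therefore
\[
\frac{D_n}n\longrightarrow\frac1{g(X_I)}\qquad\text{almost surely.}
\]
The number of passes made by iterating $\B$ differs from $D_n$ by at most $q$. This proves convergence in distribution, and that of the moments follows by boundedness.

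Each $1/g(X_i)$ has an absolutely continuous law, and the limit equals one of these countably many variables. So its law is absolutely continuous too. It is at most $1/g_{\min}$. Finally, apply Proposition~\ref{PROP:sticky} at time $1$, with $\Gamma=g_{\min}+2$. When $g(X_1)<g_{\min}+2\eta$, the second alternative is impossible, so $I=1$ with conditional probability at least $c$. Thus $1/g_{\min}$ belongs to the support.
\end{proof}

\subsection{Revstack sort and stack sort}

The passes of revstack sort alternate in direction, so $p=1/2$ and $1/g_{\min}=1/2$. By Theorem~\ref{THM:main}(a), it is asymptotically optimal among all operators for sorting almost all permutations. We end by comparing it with stack sort.

\begin{corollary}\label{COR:revstack}
\leavevmode
\begin{enumerate}
\item[(i)] The average number of iterations of $\S\circ\R$ needed to sort a permutation of size $n$ is asymptotic to $c_{\mathrm{rev}}n$, for a constant $0<c_{\mathrm{rev}}<1/2$.
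\item[(ii)] For fixed $0<x<1$ and $t\le xn$, we have $w_n(\S^t)\le x+o(1)$. In particular, $\S$ needs $(1-o(1))n$ passes to sort almost all permutations.
\item[(iii)] For all sufficiently large $n$ and all $n/2\le t\le n-2$, the operator $(\S\circ\R)^t$ sorts strictly more permutations of size $n$ than $\S^t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) follows from Theorem~\ref{THM:main}(c), the limit law being absolutely continuous and carried by $[0,1/2]$.

For (ii), all heights are forward. By Observation~\ref{OBS:rules}(iv), the gap of $X_1$ is always $(0,X_1)$, so its height at time $s$ is asymptotic to $X_1s$. As in the preceding proof, $\liminf D_n/n\ge X_1$ almost surely, which gives the bound.

For (iii), first let $n/2\le t\le3n/4$. Then $w_n((\S\circ\R)^t)\to1$ uniformly, because the limit law has no atom at $1/2$, whereas $w_n(\S^t)\le3/4+o(1)$ by (ii). Now let $3n/4<t\le n-2$. Proposition~\ref{PROP:upper} applies to $(\S\circ\R)^t$ with $N\ge2t-1$, so it leaves an exponentially small proportion unsorted. On the other hand, in a permutation ending with $n\,1$, the entry $n$ reaches height $n-1$ and separates $2$ from $1$. So $\S^t$ leaves a proportion at least $1/(n(n-1))$ unsorted.
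\end{proof}

The constant for stack sort corresponding to $c_{\mathrm{rev}}$ exceeds $0.724$~\cite{ZhangAvg}, so revstack sort is faster on average by a factor greater than $1.44$. Statement (iii) extends, for large $n$, the range $t\ge n-3$ treated by Dukes~\cite{Dukes} to all $t\ge n/2$. It makes no claim about smaller $t$.

\end{document}
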